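\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ex*}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}

\begin{document}

\title[The Milnor and Tjurina numbers of plane curves]{On the Pairs of Milnor and Tjurina Numbers of Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
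We determine all the pairs $(\mu,\tau)$ that occur as the Milnor and Tjurina numbers of a reduced plane curve singularity. In particular $\tau\geq\frac34\mu+\frac12\sqrt{\mu}$, apart from four pairs, and equality holds for infinitely many branches. The proof starts from a formula for the change of $\mu-\tau$ under blowing-up that needs no hypothesis on the Saito basis.
\end{abstract}

\maketitle

\begin{center} Mathematics Subject Classification: Primary 14H20; Secondary 14B05, 32S05.\end{center}

\begin{center} keywords: Plane curves, Milnor number, Tjurina number, Saito basis.\end{center}

\section{Introduction.}

Let $S:\{f=0\}$ be a singular reduced curve in $(\C^2,0)$, and put $\OO=\C\{x,y\}$ and $J(f)=(f_x,f_y)$. The Milnor number $\mu=\dim\OO/J(f)$ and the Tjurina number $\tau=\dim\OO/((f)+J(f))$ satisfy $\tau\leq\mu$, and Dimca and Greuel \cite{DG} asked whether $4\tau>3\mu$. The complete form of their question is to decide which pairs $(\mu,\tau)$ occur.

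For branches, the inequality was proved by Alberich-Carrami\~nana, Almir\'on, Blanco and Melle-Hern\'andez \cite{AABM} and by Genzmer and Hernandes \cite{GH}, through formulas for the minimal Tjurina number in a topological class. The second paper computes the change of $\mu-\tau$ under blowing-up for a branch with a \emph{good} Saito basis, and arrives at the bound
\begin{equation}\label{eq:GH}
\tau\geq\frac34\mu+\frac{\sqrt{1+4\mu}-1}{8}
\end{equation}
for all branches. Wang \cite{Wang} deduced from that work that $4\tau-3\mu$ drops when a singular branch is blown up. Almir\'on \cite{Al} proved $4\tau>3\mu$ for all reduced curves by means of the surface $z^2+f=0$, and Ma and Zuo found the sharp bound for $\mu/\tau$ in every dimension (see the account in \cite[Section 3]{FGRS}). Genzmer \cite{Ge} gave an algorithm for the minimal Tjurina number in any one topological class of reduced curves. For the minimum at a fixed multiplicity, see \cite{HYYZ} and its references.

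Here we find all the pairs. We prove (see Theorem \ref{thm:main}) that, for $d\geq1$, there is a curve with Milnor number $\mu$ and Tjurina number $\mu-d$ if and only if
\[
\mu\geq 4d+2\big\lceil 2\sqrt d\,\big\rceil+\kappa(d),
\]
where $\kappa(d)\in\{1,2,3\}$ is given explicitly in Definition \ref{def:kappa}. It follows (see Corollary \ref{cor:sharp}) that, apart from four pairs with $\mu\leq10$,
\[
\tau\geq\frac34\mu+\frac12\sqrt{\mu}.
\]
This doubles the second term of (\ref{eq:GH}) and holds for any number of branches. For every $\mu=4p^2$, equality is reached by a branch from a family studied by Luengo and Pfister \cite{LP}. We do not give the exact list of pairs for branches alone, but we show that both terms of the bound are asymptotically right for them, for all even $\mu$ (see Corollary \ref{cor:branches}).

In Section 2 we extend the blowing-up formula of \cite{GH} to every reduced curve and every Saito basis. Section 3 draws from it upper bounds for $\mu-\tau$, and Section 4 constructs the extremal curves. The main theorem is proved in Section 5. No result on generic curves or on moduli spaces is used.

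\section{The Saito basis and the blowing-up.}

All curves are reduced. We write $\nu=\nu(S)$ for the multiplicity, $\bar n\in\{0,1\}$ for the parity of an integer $n$, and
\[
d(S)=\mu-\tau,\qquad D(S)=4\tau-3\mu=\mu-4d(S).
\]
Let $\Der(S)$ be the module of vector fields tangent to $S$. If $S$ is singular, they all vanish at the origin.

\begin{thm*}[Saito \cite{Sa}]
The module $\Der(S)$ is free of rank $2$. Two of its elements form a basis, called a Saito basis, if and only if their determinant is a unit times $f$.
\end{thm*}

For a smooth component $L$ of a singular curve $S$, the \emph{index} $\ii(S,L)\geq1$ is the least vanishing order of the vector field induced on $L$ by an element of $\Der(S)$. It is a variant of the index used in \cite{GH}, which comes from \cite{CLS}. If $S$ is quasi-homogeneous, the Euler field shows that $d(S)=0$ and $\ii(S,L)=1$.

We need the effect of adding a smooth component. General formulas for the Tjurina number of a union can be found in \cite{HH}.

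\begin{lem}\label{lem:del}
Let $S=L\cup C$, with $L:\{x=0\}$, $C:\{g=0\}$ and $j=L\cdot C\geq1$. Then $C$ has a Saito basis $\{X_1,X_2\}$ such that $\{X_1,xX_2\}$ is a Saito basis for $S$. Moreover $\mu(S)=\mu(C)+2j-1$ and
\[
\tau(S)=j+\dim\frac{\OO}{(g,xg_x,g_y)},\qquad d(S)=d(C)+\ii(S,L)-1.
\]
\end{lem}

\begin{proof}
As $\OO/(x)$ is a discrete valuation ring, we can choose the basis with $X_1(x)\in(x)$, and the first claim follows from Saito's theorem. The formula for $\mu$ is classical. The Tjurina ideal $\mathfrak a=(xg,g+xg_x,xg_y)$ of $S$ satisfies $\mathfrak a+(x)=(x,g)$ and $(\mathfrak a:x)=(g,xg_x,g_y)$, which gives the formula for $\tau$.

The module $(g,g_x,g_y)/(g,xg_x,g_y)$ is generated by $g_x$, and its annihilator is $(x)+((g,g_y):g_x)=(x,X_2(x))$. Restricting the determinant of $X_1,X_2$ to $L$, we see that this ideal has colength $j-\ii(S,L)$. Hence $\tau(S)=\tau(C)+2j-\ii(S,L)$.
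\end{proof}

Let $S$ be singular, and let $\pi:Y\to(\C^2,0)$ be the blowing-up, with exceptional curve $E$ and strict transform $\widetilde S$. For $P\in\widetilde S\cap E$, let $S_P$ be the germ of $\widetilde S\cup E$ at $P$ and let $j_P=(\widetilde S\cdot E)_P$, so that $\sum j_P=\nu$. The sheaf $\TT$ of vector fields tangent to $\widetilde S\cup E$ is locally free, with
\[
H^0(\TT)=\Der(S),\qquad \det\TT\cong\OO_Y((\nu-2)E),\qquad \deg\TT|_E=2-\nu.
\]
An element $X_1$ of a Saito basis, of multiplicity $\nu_1$, lifts to a section of $\TT(-(\nu_1-1)E)$ with finitely many zeros. Let $\ell(X_1)$ be the length of its zero scheme. The link between $\tau$ and $H^1(\TT)$ in the next proof is of a familiar kind; compare \cite{Ge}.

\begin{thm}\label{thm:blow}
For any singular curve $S$ and any Saito basis $\{X_1,X_2\}$,
\[
d(S)=(\nu_1-1)(\nu-\nu_1-1)-\ell(X_1)+\sum_P d(S_P),
\]
and $d(S_P)=d(\widetilde S,P)+\ii(S_P,E)-1$.
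\end{thm}

\begin{proof}
The last equality is Lemma \ref{lem:del}. Consider the map
\[
T_Y(-\log E)\oplus\OO_Y\longrightarrow\OO_Y(-\nu E),\qquad (X,g)\longmapsto X(f)-gf.
\]
Its kernel is $\TT$, and by Lemma \ref{lem:del} its cokernel has length $\sum(\tau(S_P)-j_P)$. Since $T_Y(-\log E)=\pi^*T_{\C^2}(-E)$, the source has no $H^1$. Neither has the image, because $H^2$ vanishes on $Y$. Taking sections, with $\mm=(x,y)$, we get
\[
\dim\frac{\mm^\nu}{\mm J(f)+(f)}=h^1(\TT)+\sum\tau(S_P)-\nu.
\]
The left side is $\tau(S)+2-\binom{\nu+1}{2}$, since the elements of $\Der(S)$ vanish at the origin. The classical formula $\mu(S)-1=\nu(\nu-1)+\sum(\mu(\widetilde S,P)-1)$ gives
\begin{equation}\label{eq:mu}
\mu(S)=\nu^2-3\nu+1+\sum\mu(S_P).
\end{equation}
Therefore $d(S)-\sum d(S_P)=\binom{\nu-2}{2}-h^1(\TT)$.

If $\mathcal I$ is the ideal of the zero scheme above, there is an exact sequence
\begin{equation}\label{eq:ext}
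0\to\OO_Y((\nu_1-1)E)\to\TT\to\mathcal I((\nu-\nu_1-1)E)\to0,
\end{equation}
where $1\mapsto X_1$ and $X_2\mapsto1$. Here $1\leq\nu_1\leq\nu-1$. For $n\geq0$ we have $H^0(\OO_Y(nE))=\OO$ and $h^1(\OO_Y(nE))=\binom n2$. So $H^0(\TT)$ maps onto $H^0(\OO_Y((\nu-\nu_1-1)E))$, and
\[
h^1(\TT)=\binom{\nu_1-1}{2}+\binom{\nu-\nu_1-1}{2}+\ell(X_1).
\]
The formula follows.
\end{proof}

A basis is good in the sense of \cite{GH} if its multiplicities satisfy $\nu_1+\nu_2=\nu$. Comparing determinants, we then have
\begin{equation}\label{eq:split}
\TT=\OO_Y((\nu_1-1)E)X_1\oplus\OO_Y((\nu_2-1)E)X_2.
\end{equation}
So $\ell(X_1)=0$, and for a branch with a good basis Theorem \ref{thm:blow} is the formula of \cite{GH}. In general, Theorem \ref{thm:blow} and (\ref{eq:mu}) show that there is an integer $e=e(S)\geq0$ with
\begin{equation}\label{eq:rec}
\begin{aligned}
d(S)&=\fl{(\nu-2)^2/4}+\sum d(S_P)-e,\\
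D(S)&=\nu-3+\bar\nu+\sum D(S_P)+4e.
\end{aligned}
\end{equation}

\begin{defn}
The curve $S$ is \emph{balanced} if $e(S)=0$. Its \emph{total index} is $I(S)=\sum_P\ii(S_P,E)$.
\end{defn}

\begin{prop}\label{prop:bal}
Put $\alpha=\fl{\nu/2}-1$ and $\beta=\ce{\nu/2}-1$.
\begin{enumerate}
\item $S$ is balanced if and only if $\TT|_E\cong\OO_E(-\alpha)\oplus\OO_E(-\beta)$, and if and only if it has a Saito basis with multiplicities $\alpha+1$ and $\beta+1$.
\item If $S$ is balanced, then $I(S)\leq\ce{\nu/2}+1$. If $\nu$ is even and $I(S)=\nu/2+1$, then $S$ is balanced.
\item If $S$ is balanced, $L$ is a smooth component and $P=\widetilde L\cap E$, then $\ii(S,L)\geq\alpha+\ii(S_P,\widetilde L)$, with equality for even $\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $e=0$, then $\ell(X_1)=0$ and $\nu_1-1\in\{\alpha,\beta\}$. The restriction of (\ref{eq:ext}) to $E$ is then an extension of line bundles whose degrees differ by at most one, so it splits.

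Assume that $\TT|_E$ splits as stated. For $n\geq\alpha$ we have $H^1(\TT(-nE)|_E)=0$, hence $H^1(\TT(-nE))=0$ by the theorem on formal functions. So the two summands extend to sections of $\TT(-\alpha E)$ and $\TT(-\beta E)$. This gives a decomposition (\ref{eq:split}), and taking global sections gives the required basis. Finally, such a basis is good, so $e=0$.

(2) The image of $\TT|_E\to T_E$ is a line bundle of degree $2-I(S)$. If $S$ is balanced, this degree is at least $-\beta$. If $I(S)=\nu/2+1$, the kernel and the image have the same degree, and (1) applies.

(3) Restrict (\ref{eq:split}) to $\widetilde L$.
\end{proof}

\begin{ex*}[\textbf{1}]
For an ordinary multiple point $I(S)=\nu$. So it can be balanced only if it is a node or a triple point. In these two cases $d=e=0$, and $D=1$ and $D=4$ respectively.
\end{ex*}

\begin{ex*}[\textbf{2}]
For $f=xy((y-x)^2-x^3)$, the germs $S_P$ are two nodes and a tacnode. Thus $I(S)=3$, the curve is balanced, and $(\mu,\tau)=(10,9)$.
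\end{ex*}

\section{Bounds for $\mu-\tau$ in the presence of a smooth component.}

The germs $S_P$ contain exceptional components, and we keep track of them.

\begin{defn}
A \emph{marked curve} is a curve $S=L\cup C$ with a chosen smooth component $L$ and $C\neq\emptyset$. We put
\[
j=L\cdot C,\qquad k=\nu(C),\qquad h=\fl{k/2},\qquad \epsilon=D(S)-j.
\]
A \emph{corner} is a curve $S=L_1\cup L_2\cup C$ with two chosen smooth transversal components, where $C$ may be empty. Its \emph{type} is $(i_1,i_2)=(L_1\cdot C,L_2\cdot C)$, and we put
\[
m=\nu(C),\qquad \eta=D(S)-1-i_1-i_2.
\]
\end{defn}

Blowing up a marked curve produces a corner $S_1$ with chosen components $\widetilde L,E$, of type $(j-k,j_1)$. The other germs $S_P$ are marked by $E$, and $j_1+\sum j_P=k$. From (\ref{eq:rec}) we get, with the evident subscripts,
\begin{equation}\label{eq:marked}
\begin{aligned}
d&=\fl{(k-1)^2/4}+d_1+\sum d_P-e,\\
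\epsilon&=2h+r,\qquad\text{where } r=\eta_1+\sum\epsilon_P+4e.
\end{aligned}
\end{equation}
Blowing up a corner produces a corner $S_1$ with components $\widetilde L_1,E$, of type $(i_1-m,j_1)$, a corner $S_2$ with components $E,\widetilde L_2$, of type $(j_2,i_2-m)$, and marked curves $S_P$. Here $j_1+j_2+\sum j_P=m$, and
\begin{equation}\label{eq:corner}
\begin{aligned}
d&=\fl{m^2/4}+d_1+d_2+\sum d_P-e,\\
\eta&=\bar m+r,\qquad\text{where } r=\eta_1+\eta_2+\sum\epsilon_P+4e.
\end{aligned}
\end{equation}
The inductions in this section are on the number of blowing-ups needed to reach normal crossings.

\begin{lem}\label{lem:pos}
The numbers $\epsilon$ and $\eta$ are nonnegative, and vanish exactly for the node. We have $r\geq1$ unless $S$ is a node or an ordinary triple point. If $\epsilon=1$, then $S$ is a tacnode and $j=2$.
\end{lem}

\begin{proof}
For the node $\epsilon=\eta=0$. Otherwise all the terms of $r$ are nonnegative by induction. If they all vanish, then $S$ is a balanced ordinary point, hence a triple point, for which $\epsilon=2$ and $\eta=1$. If $\epsilon=1$, then $k=1$, so $S$ has type $A_{2j-1}$ and $\epsilon=j-1$.
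\end{proof}

We write $n^-=\max\{n-1,0\}$.

\begin{prop}\label{prop:bounds}
For a marked curve,
\begin{align}
d&\leq h\left(\fl{(j+\epsilon)/2}-1-h\right),\label{eq:b1}\\
d&\leq\fl{j/2}\fl{\epsilon^-/2}.\label{eq:b2}
\end{align}
For a corner,
\begin{align}
d&\leq\fl{i_2/2}\fl{(i_1+\eta^-)/2},\label{eq:b3}\\
4d&\leq m\max\{i_1,i_2\}\leq i_1i_2\qquad\text{if }\eta\leq2.\label{eq:b4}
\end{align}
\end{prop}

\begin{proof}
The four claims hold for nodes and ordinary triple points. We prove them together by induction, assuming $r\geq1$. Then the sum of all the $\eta_i^-$ and $\epsilon_P^-$ is at most $r-1$.

For a marked curve, $j_1$ and the $j_P$ are at most $k$. So (\ref{eq:marked}) and the induction hypothesis give
\[
d\leq h\left(\fl{\frac{k-1}2}+\fl{\frac{j-k+\eta_1^-}2}+\sum\fl{\frac{\epsilon_P^-}2}\right)\leq h\fl{\frac{j+r-2}2},
\]
which is (\ref{eq:b1}). Both $A=\fl{j/2}$ and $B=\fl{\epsilon^-/2}$ are at least $h$, and $\fl{(j+\epsilon)/2}-1\leq A+B$. Hence $d\leq h(A+B-h)\leq AB$.

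For a corner, put $g=\fl{m/2}$ and $M=\fl{(i_1+\eta-1)/2}$. In the same way,
\[
\fl{\frac{m^2}4}+d_1+\sum d_P\leq g\left(\frac{m+\bar m}2+\fl{\frac{i_1-m+\eta_1^-}2}+\sum\fl{\frac{\epsilon_P^-}2}\right)\leq gM.
\]
Since $j_2\leq m\leq i_1$, we also have
\[
d_2\leq\fl{(i_2-m)/2}\fl{(j_2+\eta_2^-)/2}\leq(\fl{i_2/2}-g)M.
\]
The sum of these two inequalities gives (\ref{eq:b3}). If $\eta\leq2$, then every $d_P$ vanishes by (\ref{eq:b2}), and
\[
4d\leq m^2+(i_1-m)j_1+(i_2-m)j_2\leq m\max\{i_1,i_2\}.\qedhere
\]
\end{proof}

The corners with $\eta=1$ are governed by the Euclidean algorithm.

\begin{lem}\label{lem:eta1}
Let $S$ be a corner with $\eta=1$, and put $u=\ce{i_1/2}$ and $v=\ce{i_2/2}$. Then $u$ and $v$ are positive and coprime, $d=uv-\theta$ with $\theta\in\{0,1\}$, and $\ii(S,L_n)=\fl{i_n/2}+1$ for $n=1,2$. If $i_1$ is odd then $v=\theta=1$, and if $i_2$ is odd then $u=\theta=1$.
\end{lem}

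\begin{proof}
If $m$ is odd, then $r=0$ and $S$ is an ordinary triple point, with $u=v=\theta=1$. Let $m$ be even. Then $r=1$, so $S$ is balanced, $I(S)\leq m/2+2$, and all the germs on $E$ but one are nodes.

If that germ is a tacnode $S_P$, there are $m+1$ germs in all, so $m=2$. Then $i_1=i_2=2$ and $d=1$, and both indices are $2$ by Proposition \ref{prop:bal}(3).

Otherwise we may assume, by symmetry, that $\eta_1=1$. Then $i_2=m=2v$, and by induction
\[
I(S)=(\fl{j_1/2}+1)+1+(m-j_1)=m+2-\ce{j_1/2}.
\]
As $j_1\leq m$, this forces $\ce{j_1/2}=v$. So the pair attached to $S_1$ is $(u-v,v)$, and $d=v^2+(u-v)v-\theta$. The remaining claims follow from those for $S_1$ and from Proposition \ref{prop:bal}(3).
\end{proof}

\section{Curves with a large difference $\mu-\tau$.}

Let $L_1:\{x=0\}$ and $L_2:\{y=0\}$. We identify $(\alpha,\beta)\in\C^2$ with the vector field $\alpha x\partial_x+\beta y\partial_y$, and call it \emph{positive} if $\alpha$ and $\beta$ are positive real numbers.

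We recall some toric geometry. After a sequence of blowing-ups of crossing points, the total transform of $L_1\cup L_2$ is a chain of curves $E_\omega$. They are indexed by primitive vectors $\omega=(p,q)$ and ordered by slope, from $E_{(1,0)}=\widetilde L_1$ to $E_{(0,1)}=\widetilde L_2$. The vector fields tangent to the chain form the trivial bundle with fibre $\C^2$. Along a compact $E_\omega$, away from its two crossing points, there are coordinates $(t,z)$ which are Laurent monomials in $x,y$, with
\[
E_\omega:\{t=0\},\qquad z=(y^p/x^q)^{\pm1},\qquad t\partial_t=\omega.
\]

\begin{defn}
Let $\omega=(p,q)$ be primitive and positive. There are two kinds of \emph{blocks}; the constants $c\in\C^*$ in them are chosen generically and independently.
\begin{itemize}
\item For $N\geq1$, $A(\omega,N)$ is the image in $(\C^2,0)$ of the germ $\{(z-c)^2=t^N\}$.
\item If $p,q\geq2$, write $\omega=\omega'+\omega''$ with $\omega',\omega''$ positive, integral and of determinant $\pm1$. Then $B(\omega)$ is the union of the branch $\{y^p=x^q\}$ and of the images of a germ $\{z=c\}$ on each of $E_{\omega'}$ and $E_{\omega''}$.
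\end{itemize}
A curve is \emph{admissible} if it is a single block, or $A(\omega_1,N)\cup A(\omega_2,1)$, or $A(\omega_1,N)\cup B(\omega_2)$ with $\omega_1$ outside the open cone spanned by $\omega_2'$ and $\omega_2''$.
\end{defn}

For an admissible curve, let $(u,v)$ be the sum of the vectors of its blocks and let $\theta\in\{0,1\}$ be the number of blocks $B$. Put $\delta=|\det(\omega_1,\omega_2)|$, with $\delta=0$ for a single block, and $\rho=\delta+\theta$. Finally let $n$ be $N$ for a single block $A$, $1$ for a single block $B$, and $N+1$ for two blocks.

\begin{prop}\label{prop:con}
Given an admissible curve $C$, there are curves with the invariants in each of the rows \textup{(I)--(IV)} below. The same holds for \textup{(V)} if all the blocks are of kind $A$ and have $p\leq q$. The curve in \textup{(III)} is $C$ itself.
\[
\begin{array}{c|l|l}
 & d+\rho & D-n\\ \hline
\textup{(I)} & uv & 2(u+v)+1\\
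\textup{(II)} & (u-1)v & 2(u+v)\\
\textup{(III)} & (u-1)(v-1) & 2(u+v-2)+1\\
\textup{(IV)} & u^2+(u-1)v & 2(2u+v)+1\\
\textup{(V)} & (u+v)^2+u(u+v+1) & 6u+4v+2
\end{array}
\]
\end{prop}

For a single block $A(\omega,N)$ with $N$ odd, row (III) is due to Luengo and Pfister \cite{LP}. See \cite{AH} for related curves with two branches.

\begin{proof}
\textbf{Step 1. Row (I).} Consider the corner $S=L_1\cup L_2\cup C$, of type $(2u,2v)$. Take the smallest chain that contains $E_\omega$ for each block $A(\omega,N)$, and $E_{\omega'},E_{\omega''}$ for a block $B(\omega)$. By admissibility the last two curves meet, and they form an ordinary triple point with the strict transform of $\{y^p=x^q\}$. Let now $\TT$ be the sheaf of vector fields tangent to the total transform of $S$. All the singularities of this total transform are quasi-homogeneous.

Let $b$ be the number of points of $\widetilde C$ on a compact $E_\omega$, crossing points excluded. Then $\widetilde C\cdot E_\omega=2b$, so $\TT|_{E_\omega}$ has degree $-2b$. Its image in $T_{E_\omega}$ has degree $2-(b+2)$. Hence
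\begin{equation}\label{eq:flat}
\TT|_{E_\omega}\cong\OO_{E_\omega}(-b)^2.
\end{equation}
By Proposition \ref{prop:bal}(1), the germ at the last centre is balanced of even multiplicity. By (\ref{eq:split}), the sheaf $\TT$ of the previous surface pulls back to a twist of $\TT$ by a line bundle. So it again restricts to a sum of two isomorphic line bundles on each compact curve, and we can repeat the argument. Thus at every centre $e=0$ and $m$ is even. Moreover, any Saito basis of $S$ lifts to a frame of $\TT(-Z)$, where $2Z$ is the exceptional part of the total transform of $C$.

The marked curve $\{t((z-c)^2-t^N)=0\}$ has $\epsilon=N$, and the triple point has $\eta=1$. So (\ref{eq:corner}) gives $\eta(S)=n$ and $4d(S)=\sum m^2$, summed over the centres. List the vectors $\omega,\omega$ for each block $A$ and $\omega',\omega,\omega''$ for a block $B$. By Noether's formula, $\sum m^2+\theta$ is the intersection number of $C$ with a curve made of one generic binomial branch for each vector in the list. This number is the sum of $\min\{pq',p'q\}$ over the ordered pairs $(p,q),(p',q')$ from the list. It equals $4uv$ minus the sum of $|\det|$ over the unordered pairs, that is, $4uv-4\delta-3\theta$. Hence $d(S)=uv-\rho$.

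\smallskip
\textbf{Step 2. Transport along the chain.} The \emph{trace} of a vector field $X$ on an invariant axis is the restriction of $(X(x)/x,X(y)/y)$ to that axis. Let $X$ belong to a Saito basis of $S$. By Step 1, its traces on $L_1$ and $L_2$ are
\begin{equation}\label{eq:trace}
y^u(\lambda_1(X)+O(y))\qquad\text{and}\qquad x^v(\lambda_2(X)+O(x)),
\end{equation}
with $\lambda_i(X)\in\C^2\setminus\{0\}$. On each compact $E_\omega$, $X$ spans a subbundle of degree $-b$ of (\ref{eq:flat}). We call such subbundles \emph{horizontal}. Each is determined by any one of its fibres, so we can follow the direction of $X$ along the chain.

Suppose that $E_\omega$ meets only blocks $A$, at points $c_1,\dots,c_b$ with exponents $N_1,\dots,N_b$. Choose $z$ so that we enter $E_\omega$ at $z=\infty$. At $c_i$ the sheaf $\TT$ has the basis $\frac2{N_i}\omega+(z-c_i)\partial_z$, $((z-c_i)^2-t^{N_i})\partial_z$. So $F\omega+G\partial_z$ belongs to $\TT|_{E_\omega}$ there if and only if $G(c_i)=0$ and $F(c_i)=\frac2{N_i}G'(c_i)$, a condition that is unchanged by $z\mapsto1/z$. It follows that the horizontal subbundles are spanned by
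\[
\prod_i(z-c_i)\left(\xi+\frac{\xi(z)}{z}\sum_i\frac{2c_i}{N_i(z-c_i)}\,\omega\right),\qquad \xi\in\C^2\setminus\{0\}.
\]
Let $\xi$ lie in the closed positive quadrant, on the side of $\omega$ from which we come. Then $\xi(z)/z=-|\det(\xi,\omega)|$. So the direction $\xi$ leaves $E_\omega$, at $z=0$, as
\begin{equation}\label{eq:transport}
\xi+|\det(\xi,\omega)|\Big(\sum_i 2/N_i\Big)\omega.
\end{equation}
This vector lies between $\xi$ and $\omega$, so the rule applies again on the next curve.

We claim that
\begin{equation}\label{eq:claim}
\lambda_2(X)\in\C(0,1)\quad\text{and}\quad\lambda_1(X)\in\C(1,0)\quad\text{cannot both hold.}
\end{equation}
If $\theta=0$, this follows from (\ref{eq:transport}), which carries $(0,1)$ to a positive vector. Suppose there is a block $B(\omega)$. Start with the direction prescribed in (\ref{eq:claim}) at one end of the chain, choosing the end on the side of the block $A$ if there is one. Name $\omega',\omega''$ so that $E_{\omega''}$ is crossed last. Then $E_{\omega''}$ meets $\widetilde C$ only at the triple point $z=0$ and at one point $z=c$, and the later curves do not meet $\widetilde C$. At these two points $\TT|_{E_{\omega''}}$ has the bases $\{\omega,z\omega''\}$ and $\{(z-c)\omega,\omega''\}$. So the horizontal subbundles are spanned by $\alpha(1-z/c)\omega+\beta z\omega''$. The ratio $(\alpha:\beta)$ with which we arrive does not depend on $c$, and we leave in the direction $-\alpha\omega/c+\beta\omega''$. As $\omega$ and $\omega''$ are positive and $c$ is generic, this is neither $(1,0)$ nor $(0,1)$.

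\smallskip
\textbf{Step 3. Rows (II), (III) and (IV).} By (\ref{eq:trace}), $\ii(S,L_2)=v+1$. So Lemma \ref{lem:del} gives (II) for $L_1\cup C$. It also gives a Saito basis $\{X_1,X_2\}$ of $L_1\cup C$ such that $\{X_1,yX_2\}$ is one of $S$. Since $\lambda_2(yX_2)\in\C(0,1)$, claim (\ref{eq:claim}) shows that $X_2$ induces a field of order $u$ on $L_1$. The field induced by $X_1$ has larger order. Thus $\ii(L_1\cup C,L_1)=u$, and Lemma \ref{lem:del} gives (III) for $C$.

Now take the image of $C$ under $(x,y)\mapsto(x,xy)$ and add two generic lines. The germs on $E$ of this curve are $L_1\cup C$ and two nodes. It has multiplicity $2u+2$ and total index $u+2$, so it is balanced, and (\ref{eq:rec}) gives (IV).

\smallskip
\textbf{Step 4. A criterion for blowing down.} Let $\Gamma$ be a curve marked by $L_1$, with $j=2b+2$. Suppose there is a positive vector $\xi$ such that all the traces of $\Der(\Gamma)$ on $L_1$ have the form $y^b(\gamma\xi+O(y))$ with $\gamma\in\C$. We claim that the image of $\Gamma$ under $(x,y)\mapsto(x,xy)$, which has multiplicity $2b+2$, is balanced. By (\ref{eq:rec}), its invariants are then $d(\Gamma)+b^2$ and $D(\Gamma)+2b-1$.

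If it were not balanced, its bundle $\TT|_E\otimes\OO_E(b-1)$ would have a nonzero section. Since $\TT|_E\subset T_Y(-\log E)|_E=\OO_E(1)^2$, this section reads
\[
F(y)(x\partial_x-y\partial_y)+G(y)\partial_y,
\]
with polynomials $F,G$ of degree at most $b$. By hypothesis $y^b$ divides $F$ and $y^{b+1}$ divides $G-yF$. So $G=0$, and the trace is a nonzero multiple of $y^b(1,-1)$. This contradicts the positivity of $\xi$.

\smallskip
\textbf{Step 5. Row (V).} Here $\nu(C)=2u$. Let $\Lambda:\{y=cx\}$ be a generic line and let $\Gamma=S\cup\Lambda$. By Lemma \ref{lem:del}, $S$ has a Saito basis $\{X_1,X_2\}$ such that $\{X_1,(y-cx)X_2\}$ is one of $\Gamma$. As $X_1$ is tangent to $\Lambda$, its direction at $\widetilde\Lambda\cap E_{(1,1)}$ is $(1,1)$. As $Z$ has multiplicity $u$ along $E_{(1,1)}$, we get $\ii(\Gamma,\Lambda)=u+1$. Hence $d(\Gamma)=d(S)+u$ and $D(\Gamma)=D(S)+3$.

By Step 2, the direction $(1,1)$ is horizontal along $E_{(1,1)}$. Applying (\ref{eq:transport}) towards each end, we find that $\lambda_1(X_1)$ and $\lambda_2(X_1)$ are multiples of positive vectors. So Step 4 applies to $\Gamma$ with $b=u$. Let $\Gamma'$ be the resulting curve.

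Marked by $L_2$, the curve $\Gamma'$ has $j=(2u+1)+(2v+1)$. By (\ref{eq:split}), the elements of $\Der(\Gamma')$ lift to elements of $x^u\Der(\Gamma)$. The blowing-down acts on $\C^2$ by $(\alpha,\beta)\mapsto(\alpha,\alpha+\beta)$, which preserves positivity. So Step 4 applies to $\Gamma'$, with $x$ and $y$ exchanged and $b=u+v$. The curve obtained has the invariants (V).
\end{proof}

\begin{ex*}[\textbf{2}]
This curve is row (I) for the block $A((1,1),1)$. Row (V) for the same block is the union of the cusp $\{y^3=cx^2\}$ and the branch parametrized by $(t^6+t^7,t^4+t^5)$. It has $d=7$ and $D=13$, that is, $(\mu,\tau)=(41,34)$.
\end{ex*}

\section{The pairs $(\mu,\tau)$ and the sharp Dimca--Greuel inequality.}

For $d\geq1$ we put $s=\lceil2\sqrt d\,\rceil$. Equivalently,
\begin{equation}\label{eq:range}
\fl{(s-1)^2/4}+1\leq d\leq\fl{s^2/4}.
\end{equation}
We say that $d$ is \emph{initial} if the first inequality is an equality.

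\begin{defn}\label{def:kappa}
Let
\[
\EE_1=\{p^2+p+1:\ p\geq2\}\cup\{4p^2+1:\ p\geq3\}.
\]
Let $\EE_2$ consist of the initial integers, and of the integers $d\geq1$ for which $(s,d)$ or $(s,d+1)$ has one of the forms
\begin{equation}\label{eq:forms}
(p+q,\ pq),\qquad (p+q-2,\ (p-1)(q-1)),\qquad (p+q,\ pq+p-q),
\end{equation}
with $1\leq p\leq q$ coprime. We set $\kappa(d)=1$ if $d\in\EE_1$, $\kappa(d)=2$ if $d\in\EE_2\setminus\EE_1$, and $\kappa(d)=3$ otherwise.
\end{defn}

The elements of $\EE_1$ are initial. In (\ref{eq:forms}) we have $(q-p)^2\leq s^2-4d<2s$, so $\kappa=3$ outside a set of density zero.

\begin{prop}\label{prop:nec}
Every curve with $d\geq1$ satisfies $D\geq2s+\kappa(d)$.
\end{prop}

\begin{proof}
We may assume that $D\leq2s+2$. Since double points have $d=0$, we have $a:=\fl{(\nu-1)/2}\geq1$. Mark the germs $S_P$ by $E$, and let $R$ be the number of those that are not nodes. Put $K=\sum\fl{\epsilon_P^-/2}$ and $\sigma=\nu-2+K$. By (\ref{eq:rec}) and (\ref{eq:b2}),
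\begin{align*}
D&=2\nu-3+\bar\nu+\sum\epsilon_P+4e\ \geq\ 2\sigma+1+\bar\nu+R+4e,\\
d&\leq a(\nu-2-a)+\sum\fl{j_P/2}\fl{\epsilon_P^-/2}-e.
\end{align*}

We first show that $\nu$ is even, $R=1$ and $e=0$. If $\fl{j_P/2}\leq a$ for all $P$, then $d\leq a(\sigma-a)$. So $s\leq\sigma$ and $\bar\nu+R+4e\leq1$, while $R=e=0$ is excluded by Example (1). Otherwise $\nu=2a+2=j_P$ for the only point $P$, and $d\leq(a+1)(\sigma-a-1)+1-e$. In this case $e\geq1$ would give $s\leq\sigma$ and $D\geq2s+6$.

From now on $j,k,h,\epsilon$ refer to the only non-nodal germ $S'=S_P$, and $d'=d(S')$. We have
\[
d=a^2+d',\qquad D=4a+1+\epsilon,\qquad j\leq2a+2,\qquad h\leq a+1.
\]
Let $S_1$ be the corner obtained by blowing up $S'$. Its type $(i_1,i_2)$ satisfies $i_1=j-k$ and $i_2\leq k$. If $\epsilon=2h$, then $S'$ is an ordinary triple point, $d=a^2$ and $D=2s+3$, which is excluded. Two cases remain.

\smallskip
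\textbf{Case 1.} Suppose $\epsilon\geq2h+2$, and put $b=\fl{\epsilon/2}-1\geq h$. By (\ref{eq:b1}),
\begin{equation}\label{eq:case1}
d'\leq h(a+1+b-h)\leq(a+1)b.
\end{equation}
Hence
\[
d\leq(a+1)(a+b-1)+1\leq\fl{(2a+b)^2/4}+1.
\]
On the other hand $D\geq4a+2b+3$, so $s-1\geq2a+b$. By (\ref{eq:range}), $s-1=2a+b$ and all the displayed inequalities are equalities. Thus $d$ is initial and $b\in\{1,2,3\}$. If $\epsilon$ is odd, then $D=2s+2$ and we are done. So let $\epsilon=2b+2$. Then $D=2s+1$, and we must show that $d\in\EE_1$.

If $b=3$, then $d=(a+1)(a+2)+1\in\EE_1$. If $b\leq2$, equality in (\ref{eq:case1}) forces $h=b$ and $j=2a+2$. So $r=2$ in (\ref{eq:marked}) for $S'$, and $d'=\fl{(k-1)^2/4}+d_1$ by (\ref{eq:b2}). By (\ref{eq:b4}),
\[
4(a+1)h=4d'\leq(k-1)^2+k(j-k)=2ak+1.
\]
Therefore $k=2h+1$ and $a\geq2h$. For $b=1$ this gives $d=a^2+a+1\in\EE_1$.

For $b=2$ we get $k=5$, $a\geq4$, $i_1=2a-3\geq5\geq i_2$ and $d_1=i_1+1$. By (\ref{eq:b4}), the corner $S_1$ has $m=i_2=5$. As $\eta_1\leq2$, it has $r=1$ in (\ref{eq:corner}). So it is balanced, $I(S_1)\leq5$, and its blowing-up has just one non-nodal germ. This germ is not a tacnode, for then there would be six germs. It is not the second corner, since $i_2=m$. So it is the first corner, which has $\eta=1$, type $(2a-8,\,\cdot\,)$, and difference $\mu-\tau$ equal to $d_1-6=2a-8$. Lemma \ref{lem:eta1} gives $uv-\theta=2u$, with $u=a-4\geq1$ prime to $v$. Hence $v=2$ or $u=1$, and in both cases $u$ is odd. So $d=(a+1)^2+1$ with $a+1\geq6$ even, and $d\in\EE_1$.

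\smallskip
\textbf{Case 2.} Suppose $\epsilon=2h+1$. By (\ref{eq:b1}), $d'\leq ah$, so $s\leq2a+h$. As $D=4a+2h+2$, we get $s=2a+h$ and $D=2s+2$. We must show that $d\in\EE_2$. Notice that
\begin{equation}\label{eq:init}
d'\leq(a+1)(h-1)\quad\Longrightarrow\quad d\ \text{is initial},
\end{equation}
because then $d\leq(a+1)(a+h-2)+1\leq\fl{(s-1)^2/4}+1$.

Here $r=1$ in (\ref{eq:marked}), so $S'$ is balanced, $I(S')\leq h+2$ and $\eta_1\leq1$. Put $u=\ce{i_1/2}$ and $v=\ce{i_2/2}$. Proposition \ref{prop:bal}(3) and Lemma \ref{lem:eta1} give $\ii(S',E)\geq\ce{k/2}+\fl{i_1/2}=j-h-u$, and this also holds if $S_1$ is a node. Since $S$ is balanced, $\ii(S',E)+(2a+2-j)=I(S)\leq a+2$. So $a\leq h+u$. Together with $2a+2\geq j\geq2h+2u-1$, this gives
\[
a\in\{h+u-1,\ h+u\}.
\]

\textbf{Subcase 2.a.} Let $\eta_1=0$. Then $u=0$, and the blowing-up of $S'$ has one tacnode and $k-1$ nodes. So $2\leq k\leq h+2$ and $d'=\fl{(k-1)^2/4}$. If $k$ is even, then $d'=h(h-1)$ and (\ref{eq:init}) applies. Otherwise $k=3$, $a=1$ and $d=2$, which is initial.

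\textbf{Subcase 2.b.} Let $\eta_1=1$. By Lemma \ref{lem:eta1}, $d'=\fl{(k-1)^2/4}+uv-\theta$ and $I(S')=k-v+1$. From $I(S')\leq h+2$ and $k\geq i_2$ we get $2v-1\leq k\leq2v+2$. The integers $p=u+v$ and $q=u+2v$ are coprime.
\begin{itemize}
\item If $k=2v-1$, then $i_2$ is odd, so $u=\theta=1$ and $d'=h(h+1)$. Since $d'\leq ah$ and $a\geq1$, we have $a=h+1$. So $(s,d)$ has the first form in (\ref{eq:forms}), for the pair $(a,2a-1)$.
\item If $k=2v$, then $h=v$ and $d'=v(p-1)-\theta$. So $(s,d+\theta)$ has the second form when $a=p-1$, and the third when $a=p$.
\item If $k=2v+1$, then $h=v$ and $d'=vp-\theta$. When $a=p$, $(s,d+\theta)$ has the first form. When $a=p-1$, the bound $d'\leq ah$ forces $v=\theta=1$, and $(s,d)$ has the first form for the pair $(a,a+1)$.
\item If $k=2v+2$, then $h=v+1$ and $d'\leq(h-1)(h+u)$, so (\ref{eq:init}) applies.\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{thm:main}
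There is a singular reduced plane curve with Milnor number $\mu$ and Tjurina number $\tau$ if and only if either $\mu=\tau\geq1$, or $d=\mu-\tau\geq1$ and
\[
\mu\geq4d+2\big\lceil2\sqrt d\,\big\rceil+\kappa(d).
\]
\end{thm}

\begin{proof}
The curves $y^2=x^{\mu+1}$ settle the case $d=0$, and Proposition \ref{prop:nec} gives the necessity. For each $d\geq1$ it remains to realize every $D\geq2s+\kappa(d)$. We use the rows of Proposition \ref{prop:con}. Recall that, as $N$ varies, $n$ takes every value $\geq1$ for a single block $A$, and every value $\geq2$ for two blocks.

\smallskip
\textbf{Step 1. $D\geq2s+3$ for even $s$.} Write $s=2a+2$ and $d=a(a+2)-t$. By (\ref{eq:range}), $-1\leq t\leq a-1$. If $t=-1$, row (II) for $A((a+2,a+1),N)$ gives $D=2s+2+N$. If $t\geq0$, choose $u\in\{a,a+1\}$ with the parity of $t$. Then $p_1=(u-t)/2$ and $p_2=(u+t)/2$ are positive integers. Two blocks $A$ with vectors $(p_i,p_i+1)$ have $v=u+2$ and $\rho=t$. Use (I) if $u=a$, and (III) if $u=a+1$. In both cases $D=2s+1+n$.

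\smallskip
\textbf{Step 2. $D\geq2s+3$ for odd $s$.} Write $s=2a+3$ and $d=a(a+3)-t$, so that $-2\leq t\leq a-2$. All the curves in this step have $D=2s+1+n$. For $t\leq0$ we use a single block $A$:
\begin{itemize}
\item for $t=-2$, row (I) with $\omega=(a+1,a+2)$;
\item for $t=-1$, row (IV) with $\omega=(a+1,1)$;
\item for $t=0$, row (I) with $\omega=(a,a+3)$ if $3\nmid a$, and row (III) with $\omega=(a+1,a+4)$ if $3\mid a$.
\end{itemize}
Now let $t\geq1$, so that $a\geq3$. For $u\geq3$, call $\rho$ \emph{adapted} to $u$ if $1\leq\rho<u$ and if $\rho\equiv3,4\pmod 6$ holds exactly when $3\mid u$. In that case write $\rho=\delta+\theta$ with $\delta$ odd and $\theta\in\{0,1\}$. For a suitable sign, $p_1=(u\pm\delta)/3$ is a positive integer. Then $p_2=u-p_1=(2u\mp\delta)/3$ is odd and at least $3$. The vectors $\omega_1=(p_1,1)$ and $\omega_2=(p_2,2)$ have determinant $\pm\delta$, and $\omega_1$ is not strictly between the two vectors $((p_2\pm1)/2,1)$. So there are admissible curves with two blocks, this $\rho$, and sum of vectors $(u,3)$. Applying $(p,q)\mapsto(p,p+q)$ to the vectors, we also get the sum $(u,u+3)$.

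If $t$ is adapted to $a$, use (I) with $(u,v)=(a,a+3)$ and $\rho=t$. If it is not and $3\mid a$, then $t$ is adapted to $a+1$, and we use (III) with $(u,v)=(a+1,a+4)$ and $\rho=t$. In the remaining case $3\nmid a$ and $t\equiv3,4\pmod6$, so $\rho=t-3$ is zero or adapted to $a$. We then use (IV) with $(u,v)=(a,3)$, taking a single block $A$ if $\rho=0$.

\smallskip
\textbf{Step 3. Initial values of $d$.} Row (V) gives $D=2s+n$ for each of the following curves:
\begin{itemize}
\item $A((1,v),N)$ with $v\geq1$, where $d=(v+1)(v+2)+1$;
\item $A((2,v),N)$ with $v\geq3$ odd, where $d=(v+3)^2+1$;
\item $A((1,v/2),N)\cup A((1,v/2),1)$ with $v\geq2$ even, where $d=(v+3)^2+1$.
\end{itemize}
This realizes $D=2s+1$ for every $d\in\EE_1$. It also realizes $D=2s+2$ for every initial $d$ except $1,2,3,5,10,17$. The first five of these come from the first form in (\ref{eq:forms}), with $(p,q)=(1,1),(1,2),(1,3),(2,3),(2,5)$. The last comes from the second form, with $(p,q)=(4,7)$. They are covered by the next step.

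\smallskip
\textbf{Step 4. $D=2s+2$ when $(s,d+\theta)$ is in (\ref{eq:forms}), with $\theta\in\{0,1\}$.} Take the single block $A(\omega,1)$ if $\theta=0$, and $B(\omega)$ if $\theta=1$. For the first two forms use (I) and (III) respectively, with $\omega=(p,q)$. The block $B(\omega)$ exists, because $p=\theta=1$ contradicts (\ref{eq:range}). For the third form, $p=1$ gives $d=1$, which is already covered. If $p\geq2$, use (IV) with $\omega=(p,q-p)$. This is possible unless $\theta=1$ and $q=p+1$. But then $(s,d)=(2p+1,(p-1)(p+2))$. This has the first form for $(p-1,p+2)$ and the second form for $(p,p+3)$, and one of these pairs is coprime.
\end{proof}

\begin{ex*}[\textbf{3}]
The least Milnor number of a curve with $\mu-\tau=d$ begins as follows.
\[
\begin{array}{c|cccccccccccccc}
d&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
\kappa(d)&2&2&2&3&2&2&1&2&3&2&2&2&1&2\\
\mu&10&16&22&27&32&36&41&46&51&56&60&64&69&74
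\end{array}
\]
\end{ex*}

\begin{cor}\label{cor:sharp}
Let $S$ be a singular reduced plane curve whose pair $(\mu,\tau)$ is not $(1,1)$, $(2,2)$, $(3,3)$ or $(10,9)$. Then
\[
\tau\geq\frac34\mu+\frac12\sqrt\mu.
\]
Equality means that $(\mu,\tau)=(4p^2,3p^2+p)$ for some $p\geq1$, and each of these pairs is realized by a branch.
\end{cor}

\begin{proof}
Since $D>0$ and $\mu=4d+D$, the inequality is equivalent to $(D-2)^2\geq16d+4$. For $d=0$ it says that $\mu\geq4$. Let $d\geq1$. It is clear if $D\geq2s+3$. If $D=2s+1$, then $d$ is initial and $s\geq6$, so $16d+4\leq4(s-1)^2+20<(2s-1)^2$. If $D=2s+2$, it holds unless $4d=s^2$. The only such element of $\EE_2$ is $d=1$, which gives the pair $(10,9)$.

Equality makes $4\mu$ a square, so $D$ is even. As $\mu\equiv D\pmod4$, $\mu$ is then an even square. By row (III), the branch $A((p,p+1),1)$ has $d=p(p-1)$ and $D=4p$.
\end{proof}

By Theorem \ref{thm:main}, the least Tjurina number of a reduced curve with Milnor number $\mu$ is $\frac34\mu+\frac12\sqrt\mu+O(1)$. For branches, where $\mu$ is even, the two main terms are the same.

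\begin{cor}\label{cor:branches}
Let $\gamma>0$. As $\mu$ tends to infinity through the even integers, the least Tjurina number of a plane branch with Milnor number $\mu$ is
\[
\frac34\mu+\frac12\sqrt\mu+O(\mu^{1/4+\gamma}).
\]
\end{cor}

\begin{proof}
The lower bound is Corollary \ref{cor:sharp}. We may assume that $\gamma<1/4$. Let $t$ be the least positive odd integer with $(t-1)^2\geq\mu$, and put $k_0=\sqrt{(t-1)^2-\mu}=O(\mu^{1/4})$. By the sieve of Eratosthenes, there is an integer $k>k_0$ prime to $2t$ with $k-k_0=O(t^\gamma)$. Then $p=(t-k)/2$ and $q=(t+k)/2$ are coprime and, for large $\mu$, positive. The integer $N=k^2-k_0^2$ is odd, positive and $O(\mu^{1/4+\gamma})$. By row (III), the branch $A((p,q),N)$ has Milnor number $(2p-1)(2q-1)+N=\mu$ and $D=2t-3+N$.
\end{proof}

\end{document}
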